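\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Twisted states of the Kuramoto model on the Sierpinski gasket:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Medvedev and Mizuhara on the Kuramoto model (KM) on
the graphs that approximate the Sierpinski gasket (SG): every harmonic map from SG to the
circle with free boundary conditions is a uniform limit of stable steady states of the same
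degree. The steady state is obtained by adding a real-valued correction to the harmonic map,
and the correction is the fixed point of a contraction in a Euclidean ball. No
$\Gamma$-convergence, compactness argument, or covering space is needed. The proof also gives
an exponential rate of convergence, and it applies to post-critically finite fractals.
\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/} 34C15, 28A80, 58E20.}

\section{Introduction}\label{sec.intro}

In this paper, we revisit the stable steady states of the Kuramoto model (KM) on self-similar
networks. On a large ring, identical phase oscillators can lock into a twisted state, in which
the phase winds around the circle a prescribed number of times \cite{WSG}. The Sierpinski gasket
(SG) has infinitely many independent loops. Medvedev and Mizuhara \cite{MM2} proved that every
admissible choice of winding numbers on these loops is realized by a stable steady state on all
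sufficiently fine approximating graphs. Our purpose is to give an elementary proof of their theorem.

We begin with the model. Let $T$ be a solid equilateral triangle with unit sides and vertices
$V_0=\{v_1,v_2,v_3\}$, and let $F_i(x)=(x+v_i)/2$. SG is the nonempty compact set $K$ with
$K=F_1(K)\cup F_2(K)\cup F_3(K)$. For a word $w\in\{1,2,3\}^n$, write
$F_w=F_{w_1}\circ\dots\circ F_{w_n}$ and $T_w=F_w(T)$. The set $K_w=F_w(K)$ is called an $n$-cell,
and the points of $F_w(V_0)$ are its corners. The graph $\Gamma_n=(V_n,E_n)$ has the corners of the
$n$-cells as vertices, and $x\sim_n y$ if $x$ and $y$ are distinct corners of one $n$-cell.
The KM on $\Gamma_n$ is the system
\begin{equation}\label{KM}
\dot u(x)=\left(\frac53\right)^n\sum_{y\sim_n x}\sin 2\pi\bigl(u(y)-u(x)\bigr),\qquad x\in V_n,
\end{equation}
for phases $u(x)\in\T=\R/\Z$. It can be written as $\dot u=-2\pi\nabla\cJ_n(u)$, where
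\[
\cJ_n(u)=\left(\frac53\right)^n\frac1{4\pi^2}\sum_{\{x,y\}\in E_n}
\Bigl(1-\cos 2\pi\bigl(u(y)-u(x)\bigr)\Bigr).
\]
The Jacobian of \eqref{KM} is symmetric and annihilates the constants.

\begin{definition}\label{def.stable}
A steady state is stable if the Jacobian at this state is negative definite on the orthogonal
complement of the constants.
\end{definition}

Such a state is a strict local minimizer of $\cJ_n$ once the phase at $v_1$ is fixed, so it is
stable in the sense of \cite{MM2}. Since \eqref{KM} conserves the sum of the phases, it is also
Lyapunov stable, and nearby solutions converge exponentially to one of its rotations.

The degree of $u\in C(K,\T)$ is the family $\bar\omega(u)=(\omega_w)$, indexed by all finite words
including the empty one, where $\omega_w$ is the winding number of $u$ along the clockwise loop
$\partial T_w$. Adding a function from $C(K,\R)$ to $u$ does not change any winding number.
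Given a family of integers $\omega^*$ with finitely many nonzero entries, consider the boundary
value problem
\begin{equation}\label{BVP}
\Delta u^*=0,\qquad \partial_{\bf n}u^*|_{V_0}=0,\qquad u^*(v_1)=0,\qquad \bar\omega(u^*)=\omega^*.
\end{equation}
It has exactly one solution $u^*\in C(K,\T)$. This goes back to Strichartz \cite{Str02}; see also
\cite{MM1, MM2}. In Section~\ref{sec.hmaps}, we explain the meaning of \eqref{BVP} and include a
proof of this fact.

The following is the main theorem of \cite{MM2} (Theorem~1.5 there), with a rate of convergence added.

\begin{theorem}\label{thm.main}
Let $u^*$ be the solution of \eqref{BVP}. There are $N$ and $C$, depending only on $\omega^*$, such
that for every $n\ge N$ the KM on $\Gamma_n$ has a stable steady state $u^n$ with an extension
$\tilde u^n\in C(K,\T)$ satisfying $\bar\omega(\tilde u^n)=\omega^*$ and
\begin{equation}\label{rate}
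\max_{x\in K}|\tilde u^n(x)-u^*(x)|\le C\theta^n,\qquad
\theta=\sqrt6\left(\frac35\right)^3<0.53 .
\end{equation}
In particular, the left-hand side is less than any given $\varepsilon>0$ for all large $n$.
\end{theorem}

\begin{remark}
The convergence also holds in $C^\beta(K)$ with $\beta=\log(5/3)/\log2$
(Corollary~\ref{cor.holder}). This exponent is stated in \cite[Remark~1.6]{MM2}, while the
argument given there yields $\beta/2$.
\end{remark}

The proof in \cite{MM2}, the only earlier one that we know, builds a covering space of $K$ for each
degree and shows that $\cJ_n$ $\Gamma$-converges to the Dirichlet energy on a fundamental domain.
It then locates local minimizers by contradiction, using a H\"older estimate and a compact embedding.
We replace these steps by one estimate at a fixed level $n$. The map $u^*$ solves the steady state
equations exactly if the sine is replaced by its argument. Its increments along the edges are
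$O((3/5)^n)$, so the replacement costs $O((3/5)^{3n})$ per edge. Taking the Euclidean norm over all
edges loses a factor of order $3^{n/2}$, and summing along a path loses $2^{n/2}$. The product of
these three quantities is $\theta^n$.

The tool that turns this count into a proof, Lemma~\ref{lem.graph}, is a variant of arguments known
in the theory of power networks. Jafarpour and Bullo \cite{JB} write the steady state equations as
a fixed point problem on the edges by means of the cutset projection. Jafarpour, Huang, Smith, and
Bullo \cite{JHSB} compute steady states with prescribed winding numbers by a contracting projection
iteration. Euclidean bounds for the error of the linear approximation are given in
\cite{HBGW, BHB}, and the stability criterion that we use is standard \cite{DCB}. Working with
increments rather than values is also familiar from the theory of harmonic $1$-forms on SG
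\cite{ACSY, CGIS}. Our contribution is the observation that the scaling of SG puts the whole
theorem within reach of such a finite-dimensional estimate.

Section~\ref{sec.harm} recalls the extension rule for harmonic functions, the only result from
analysis on fractals that the proof requires. Section~\ref{sec.graph} contains the fixed point lemma,
and Section~\ref{sec.hmaps} discusses \eqref{BVP}. Theorem~\ref{thm.main} is proved in
Section~\ref{sec.proof}. In Section~\ref{sec.pcf}, the same lemma is applied to post-critically
finite (p.c.f.) fractals.

\section{Harmonic functions on SG}\label{sec.harm}

A continuous function $h:K_w\to\R$ is harmonic if, for every $n>|w|$, its value at each vertex of
$\Gamma_n$ in $K_w$ other than the corners is the average of its values at the four neighbors.
There is exactly one harmonic function with given values at the corners, and it is generated by the
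following rule \cite[\S1.3]{Str06}. If $h$ takes the values $p,q,s$ at the corners of a cell, then
at the corners of the subcell containing the first of them it takes the values
\begin{equation}\label{rule}
p,\qquad q'=\frac{2p+2q+s}{5},\qquad s'=\frac{2p+q+2s}{5}.
\end{equation}
Three properties can be read off from \eqref{rule}.
\begin{enumerate}
\item[H1.] On each cell, $h$ attains its maximum and minimum at the corners, because the values
in \eqref{rule} are convex combinations of $p,q,s$.
\item[H2.] The oscillation of $h$ on a subcell is at most $3/5$ of its oscillation on the cell,
because all three combinations give weight at least $2/5$ to $p$.
\item[H3.] The sum of the two increments of $h$ leaving a corner is multiplied by $3/5$ at each
refinement: $(q'-p)+(s'-p)=\frac35\bigl((q-p)+(s-p)\bigr)$.
\end{enumerate}

\section{The KM on a finite graph}\label{sec.graph}

Let $G=(V,E)$ be a finite connected graph with a marked vertex $v_1$ and weights
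$c_{xy}=c_{yx}\ge1$ on the edges. For SG, all weights are equal to $1$. General weights are needed only in
Section~\ref{sec.pcf}.

An \emph{edge function} is a real function on ordered pairs of adjacent vertices such that
$b(y,x)=-b(x,y)$. We use the inner product
\[
\langle a,b\rangle=\sum_{\{x,y\}\in E}c_{xy}\,a(x,y)\,b(x,y)
\]
and the corresponding norm $\|\cdot\|$. Note that $\|b\|_\infty\doteq\max|b(x,y)|\le\|b\|$.
The gradient of $\phi:V\to\R$ is the edge function $d\phi(x,y)=\phi(y)-\phi(x)$. Let $P$ be the
orthogonal projection onto the space of gradients. We call $b$ \emph{balanced} if
\[
\sum_{y\sim x}c_{xy}\,b(x,y)=0\qquad\text{for all }x\in V.
\]
Since $\langle b,d\phi\rangle=-\sum_x\phi(x)\sum_{y\sim x}c_{xy}b(x,y)$, this holds if and only if $Pb=0$.

Consider the KM on $G$,
\begin{equation}\label{KM-G}
\dot u(x)=\sum_{y\sim x}c_{xy}\sin2\pi\bigl(u(y)-u(x)\bigr),\qquad x\in V.
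\end{equation}
A positive factor on the right-hand side, as in \eqref{KM}, affects neither the steady states
nor their stability.

\begin{lemma}\label{lem.graph}
Let $u:V\to\T$, and let $a$ be a balanced edge function with $a(x,y)=u(y)-u(x)\bmod1$. Put
$r=14\,\|a\|_\infty^2\|a\|$ and suppose that
\begin{equation}\label{small}
\|a\|_\infty+r\le\frac16 .
\end{equation}
Then there is $\phi:V\to\R$ with $\phi(v_1)=0$ and $\|d\phi\|\le r$ such that $u+\phi$ is a stable
steady state of \eqref{KM-G}.
\end{lemma}

\begin{proof}
The odd function $g(t)=t-\frac1{2\pi}\sin2\pi t$ satisfies $|g(t)|\le\frac{2\pi^2}{3}|t|^3\le7|t|^3$,
and $0\le g'(t)\le\frac12$ for $|t|\le\frac16$. Apply $g$ edge by edge and define
\[
\Phi(b)=a+Pg(b).
\]
By \eqref{small}, every $b$ in the ball $\|b-a\|\le r$ has $\|b\|_\infty\le\frac16$, so $\Phi$ is
$\frac12$-Lipschitz on this ball. Also $\|\Phi(a)-a\|\le\|g(a)\|\le r/2$. Hence $\Phi$ is a
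contraction of the ball into itself, and it has a fixed point $b=a+Pg(b)$.

Write $b-a=d\phi$ with $\phi(v_1)=0$. Since $Pa=0$, we have $Pb=Pg(b)$. Thus
$\sin2\pi b=2\pi(b-g(b))$ is balanced, which means that $u+\phi$ is a steady state. The quadratic
form of the Jacobian at this state is
\[
\psi\ \mapsto\ -2\pi\sum_{\{x,y\}\in E}c_{xy}\cos\bigl(2\pi b(x,y)\bigr)\,d\psi(x,y)^2\ \le\ -\pi\|d\psi\|^2,
\]
because $\|b\|_\infty\le\frac16$. As $G$ is connected, it is negative unless $\psi$ is constant.
\end{proof}

\section{Harmonic maps from SG to the circle}\label{sec.hmaps}

\subsection{The boundary value problem}\label{sec.bvp}

Let $u\in C(K,\T)$. By uniform continuity, if $m$ is large, then $u$ has a continuous real-valued
lift $\hat u_w$ on each $m$-cell $K_w$. For $n\ge m$, every edge $\{x,y\}$ of $\Gamma_n$ lies in
exactly one $m$-cell $K_w$, and we set
\[
d_nu(x,y)=\hat u_w(y)-\hat u_w(x).
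\]
Cells are connected, so this edge function does not depend on the choice of $m$ or of the lifts.

The equation $\Delta u=0$ is the mean value property of the lifts: for some such $m$ and all $n\ge m$,
\begin{equation}\label{kirchhoff}
\sum_{y\sim_n x}d_nu(x,y)=0
\end{equation}
at every $x\in V_n\setminus V_0$. In particular, the lifts on the $m$-cells are harmonic. The normal
derivative at $x\in V_0$ is, up to a sign convention, the limit of $(5/3)^n$ times the sum in
\eqref{kirchhoff}. By H3, this product does not depend on $n\ge m$. So the Neumann condition is
\eqref{kirchhoff} at $x\in V_0$, and the first two conditions in \eqref{BVP} say precisely that
\emph{$d_nu^*$ is balanced for all large $n$.} Applying H2 to the lifts, we obtain the following.

\begin{lemma}\label{lem.decay}
Let $u^*$ solve \eqref{BVP}. There is $A$ such that, for all large $n$, the edge function $d_nu^*$
is balanced and $\|d_nu^*\|_\infty\le A(3/5)^n$.
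\end{lemma}

One can take for $A$ the largest oscillation of the lifts on the $m$-cells, multiplied by $(5/3)^m$.

\subsection{Existence and uniqueness}

Theorem~\ref{thm.main} takes $u^*$ as given, and its proof does not use this subsection. We include
the construction of $u^*$ to show that it does not need a covering space either.

\begin{lemma}\label{lem.exist}
Problem \eqref{BVP} has exactly one solution.
\end{lemma}

\begin{proof}
Identify the plane with $\mathbb C$, and let $p_w\notin K$ be the center of $T_w$. The loop
$\partial T_v$ encloses $p_w$ exactly when $w$ begins with $v$. Put
$k_w=\omega^*_w-\sum_{i=1}^3\omega^*_{wi}$ and
\[
f(z)=-\frac1{2\pi}\sum_wk_w\arg(z-p_w)\bmod1,\qquad z\in K.
\]
The winding number of $f$ along $\partial T_v$ is the sum of $k_w$ over all $w$ beginning with $v$,
which telescopes to $\omega^*_v$.

Fix $m$ such that $f$ has lifts $\hat f_w$ on the $m$-cells, and choose $\phi:V_m\to\R$ with
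$d\phi=-P\,d_mf$. Let $h_w$ be the harmonic function on $K_w$ that equals $\hat f_w+\phi$ at the
corners. The functions $h_w-\hat f_w$ agree where cells meet, so they define $\psi\in C(K,\R)$.
The map $u=f+\psi$ has degree $\omega^*$ and harmonic lifts $h_w$, and $d_mu=d_mf-P\,d_mf$ is
balanced. For $n>m$, equation \eqref{kirchhoff} holds on $V_m$ by H3, and on $V_n\setminus V_m$ by
harmonicity. Thus $u-u(v_1)$ solves \eqref{BVP}.

Next, if $u$ is any map of degree zero, then $d_nu$ is a gradient for large $n$. Indeed, it sums to
zero around each $\partial T_w$ with $|w|\le n$. These loops span the cycle space of the plane graph
$\Gamma_n$, since its bounded faces have boundaries $\partial T_w$ for $|w|=n$ and
$\partial T_w-\sum_i\partial T_{wi}$ for $|w|<n$. If $u$ is the difference of two solutions, then
$d_nu$ is also balanced, so it vanishes. Hence $u=u(v_1)=0$ on $V_n$ for all large $n$, and $u=0$ by
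continuity.
\end{proof}

\begin{remark}
In \cite{MM2}, $u^*$ is described as a minimizer of the Dirichlet energy $\cE=\lim_n\cE_n$, where
$\cE_n(u)=\frac12(5/3)^n\|d_nu\|^2$. This is the same map. Recall that $\cE_n(u)$ is nondecreasing
in $n$, and eventually constant if $u$ has harmonic lifts on the cells of some level \cite{Str06}.
For any $u$ of degree $\omega^*$, the gradient $d_n(u-u^*)$ is orthogonal to $d_nu^*$. Therefore
$\cE(u)=\cE(u^*)+\cE(u-u^*)$, and $u^*$ is the only minimizer of degree $\omega^*$ that vanishes at $v_1$.
\end{remark}

\section{The proof of Theorem~\ref{thm.main}}\label{sec.proof}

The graph $\Gamma_n$ has $3^{n+1}$ edges. Its diameter is at most $2^n$, because it consists of
three copies of $\Gamma_{n-1}$, any two of which share a vertex.

\medskip\noindent{\bf The steady state.}
Let $a=d_nu^*$ with $n$ large. By Lemma~\ref{lem.decay}, $a$ is balanced,
$\|a\|_\infty\le A(3/5)^n$, and
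\[
r=14\,\|a\|_\infty^2\|a\|\le14\cdot3^{(n+1)/2}A^3\left(\frac35\right)^{3n}\le25A^3\,2^{-n/2}\,\theta^n .
\]
Thus \eqref{small} holds for all $n\ge N$, with $N$ depending only on $u^*$. Lemma~\ref{lem.graph}
gives a stable steady state $u^n=u^*|_{V_n}+\phi$ with $\phi(v_1)=0$ and $\|d\phi\|\le r$.

\medskip\noindent{\bf The estimate.}
Sum $d\phi$ along a shortest path from $v_1$ to $x\in V_n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sup}
|\phi(x)|\le2^{n/2}\|d\phi\|\le25A^3\theta^n .
\end{equation}

\medskip\noindent{\bf The extension.}
Extend $\phi$ harmonically to each $n$-cell, obtaining $\tilde\phi\in C(K,\R)$, and put
$\tilde u^n=u^*+\tilde\phi$. This map extends $u^n$, and it has degree $\omega^*$ because
$\tilde\phi$ is real-valued. By H1, the bound \eqref{sup} holds for $\tilde\phi$ on all of $K$.
This gives \eqref{rate} with $C=25A^3$. \qed

\begin{cor}\label{cor.holder}
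The difference $\tilde\phi=\tilde u^n-u^*$ tends to zero in $C^\beta(K)$, where $\beta=\log(5/3)/\log2$.
\end{cor}

\begin{proof}
The oscillation of $\tilde\phi$ on any $k$-cell is at most $2C\theta^n(3/5)^{k-n}$. For $k\le n$ this
follows from \eqref{sup} and H1, and for $k>n$ it then follows from H2. Given $x\ne y$ in $K$, let
$k\ge0$ be the least integer with $2^{-k-2}<|x-y|$. Then $k=0$ or $|x-y|\le2^{-k-1}$, so $x$ and $y$
lie in the same $k$-cell or in two that meet. Since $3/5=2^{-\beta}$,
\[
|\tilde\phi(x)-\tilde\phi(y)|\le4C\left(\frac{5\theta}3\right)^n2^{-k\beta}
\le4^{1+\beta}C\left(\frac{5\theta}3\right)^n|x-y|^\beta .
\]
It remains to note that $5\theta/3<0.89$.
\end{proof}

\begin{remark}
For large $n$, $u^n$ is the only steady state that vanishes at $v_1$ and lies within $1/24$ of $u^*$
at every vertex, so it is the state found in \cite{MM2}. Indeed, let $u^*+\phi'$ be such a state,
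with $\phi'(v_1)=0$ and $|\phi'|\le1/24$. The edge functions $b=a+d\phi$ and $b'=a+d\phi'$ take values
in $[-\frac14,\frac14]$, where $\sin2\pi t$ is strictly increasing. Since $b-b'$ is a gradient,
$\langle\sin2\pi b-\sin2\pi b',\,b-b'\rangle=0$, which forces $b=b'$.
This is an instance of the uniqueness theorem \cite[Theorem~4.1]{JHSB}.
\end{remark}

\section{The KM on post-critically finite fractals}\label{sec.pcf}

Medvedev and Mizuhara extend their theorem to p.c.f.\ fractals \cite[Theorem~7.3]{MM2}.
Lemma~\ref{lem.graph} covers this case too, with the energy taking the place of the edge count.

\subsection{The setting}

Let $K=\bigcup_iF_i(K)$ be a connected p.c.f.\ self-similar set with boundary $V_0\ni v_1$ and a regular
harmonic structure \cite[Chapter~3]{Kig}. Thus we have connected graphs $\Gamma_n=(V_n,E_n)$ with
weights $c^n_{xy}>0$, and numbers $0<r_i<1$, such that the energies
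$\cE_n(\phi)=\frac12\sum_{\{x,y\}\in E_n}c^n_{xy}\,d\phi(x,y)^2$ satisfy
\[
\cE_n(\phi)=\sum_ir_i^{-1}\cE_{n-1}(\phi\circ F_i),\qquad
\cE_{n-1}(\phi)=\min\bigl\{\cE_n(\psi):\ \psi|_{V_{n-1}}=\phi\bigr\}.
\]
The KM on $\Gamma_n$ is \eqref{KM-G} with the weights $c^n_{xy}$. Put $\rho=\max_ir_i$, and let $\kappa$ be
the smallest weight of $\Gamma_0$. Every weight of $\Gamma_n$ is then at least $\kappa\rho^{-n}$.

In place of \eqref{rule}, we use the following facts from \cite[Chapter~3]{Kig}. A function on $V_0$ has a
unique harmonic extension $h\in C(K,\R)$, and $h$ attains its extreme values on $V_0$. Moreover, the
associated bilinear forms satisfy
\begin{equation}\label{trace}
\cE_n(h,\psi)=\cE_0(h,\psi|_{V_0})\qquad\text{for all }\psi:V_n\to\R .
\end{equation}
By self-similarity, the same holds on every cell.

Define $d_nu$ as in \S\ref{sec.bvp}. Two cells may now share an edge, but they assign it the same
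increment once the lifts oscillate by less than $1/2$. Suppose that the lifts of $u$ on the $m$-cells are
harmonic. Applying \eqref{trace} on each $m$-cell, we see that
$\cE_n(u)=\frac12\sum c^n_{xy}\,d_nu(x,y)^2$ has the same value $\cE(u)$ for all $n\ge m$, and that $d_nu$
is balanced for all $n\ge m$ if $d_mu$ is. As on SG, a harmonic map with zero normal derivatives is a map for which
$d_nu$ is balanced for all large $n$. The second paragraph of the proof of Lemma~\ref{lem.exist},
with \eqref{trace} in place of H3, produces such a map in the homotopy class of any $f\in C(K,\T)$.

\subsection{Convergence of the steady states}

\begin{theorem}\label{thm.pcf}
Let $u^*\in C(K,\T)$ be a harmonic map with zero normal derivatives on $V_0$. For all large $n$, the KM on
$\Gamma_n$ has a stable steady state with a continuous extension $\tilde u^n$ that has the same
winding number as $u^*$ along every loop in $K$ and satisfies
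\[
\max_{x\in K}|\tilde u^n(x)-u^*(x)|\le C\rho^n,
\]
where $C$ does not depend on $n$.
\end{theorem}

\begin{proof}
Divide the weights of $\Gamma_n$ by $\kappa\rho^{-n}$, so that they are at least $1$. In the resulting
norm, the balanced edge function $a=d_nu^*$ satisfies
\[
\|a\|_\infty\le\|a\|=B\rho^{n/2},\qquad B^2=2\cE(u^*)/\kappa .
\]
Hence \eqref{small} holds for large $n$, and Lemma~\ref{lem.graph} gives a stable steady state
$u^*+\phi$ with $\phi(v_1)=0$ and $\|d\phi\|\le14B^3\rho^{3n/2}$. If $k\le n$ and $x\sim_ky$, then
\[
\kappa\rho^{-k}\bigl(\phi(y)-\phi(x)\bigr)^2\le2\cE_k(\phi|_{V_k})\le2\cE_n(\phi)=\kappa\rho^{-n}\|d\phi\|^2,
\]
so $|\phi(y)-\phi(x)|\le14B^3\rho^{n+k/2}$.

For $k\ge1$, each vertex of $\Gamma_k$ lies in a copy of $\Gamma_1$ inside a $(k-1)$-cell, so it is joined
to $V_{k-1}$ by at most $|V_1|$ edges of $\Gamma_k$. Likewise, each vertex of $\Gamma_0$ is joined to
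$v_1$ by at most $|V_1|$ edges of $\Gamma_0$. Summing over $k=0,\dots,n$ gives
\[
\max_{V_n}|\phi|\le\frac{14\,|V_1|\,B^3}{1-\sqrt\rho}\,\rho^n .
\]
Extend $\phi$ harmonically to the $n$-cells and add it to $u^*$, as in Section~\ref{sec.proof}.
\end{proof}

\end{document}
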